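\documentclass[reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm,stmaryrd,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\U}{\mathcal U}
\newcommand{\M}{\mathcal M}
\newcommand{\Links}{\mathbf{Links}}
\newcommand{\Kb}{\mathbf K^b}
\newcommand{\lrb}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\idd}{id}

\title{Integral Khovanov homology and cobordisms in unparametrized $\RP^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Khovanov homology with integer coefficients is a functor, with no sign ambiguity, on the category of links in oriented $3$-manifolds diffeomorphic to $\RP^3$ and link cobordisms in oriented $4$-manifolds diffeomorphic to $I\times\RP^3$. The main step is that a self-concordance preserving the crossings of a diagram induces the identity map.
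\end{abstract}

\maketitle

\section{Introduction}

A link cobordism in $I\times\RR^3$ induces a map on Khovanov homology \cite{Kho00}. This map was first shown to be well defined up to sign \cite{Jac04,Kho06,BN05}, and the sign was removed later \cite{CMW09,Bla10,San21}. Applications to $4$-manifolds require more, namely groups and maps that do not depend on coordinates. Morrison, Walker, and Wedrich \cite{MWW22} constructed these for links in abstract $3$-spheres, and there is now an analogous theory for connected sums of $S^1\times S^2$ \cite{RSW25}.

For links in $\RP^3$, Khovanov homology was defined by Asaeda, Przytycki, and Sikora \cite{APS04}, over $\FF_2$ in the null-homologous case. Integral versions are due to Manturov \cite{Man07}, Gabrov\v sek \cite{Gab13}, and Manolescu--Willis \cite{MW25}. Ren and Yang \cite{RY25} proved that the theory is functorial in $I\times\RP^3$, and that it is an invariant of links in an \emph{unparametrized} $\RP^3$, that is, an oriented manifold diffeomorphic to $\RP^3$ with no preferred diffeomorphism. Their results have three restrictions. Null-homologous links are treated only in characteristic two \cite[Remark~1.3]{RY25}. For the other links, the maps are defined only up to sign. Finally, the $4$-manifold containing a cobordism must come with an identification with $I\times\RP^3$ \cite[Remark~4.3]{RY25}. We remove all three.

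\begin{thm}\label{thm:main}
Khovanov homology with $\Z$ coefficients is an invariant of oriented links, of either homology class, in unparametrized $\RP^3$'s. It is functorial, with no sign ambiguity, for oriented link cobordisms in unparametrized $I\times\RP^3$'s.
\end{thm}

The independence of the parametrization amounts to the following statement.

\begin{thm}\label{thm:diffeo}
Let $\phi$ be a diffeomorphism of $I\times\RP^3$ that fixes the boundary pointwise. For every oriented link cobordism $\Sigma\subset I\times\RP^3$, the cobordisms $\Sigma$ and $\phi(\Sigma)$ induce the same map on Khovanov homology.
\end{thm}

We prove both theorems at the chain level, over a ring $\Lambda$ that extends the ground ring $\Z[E_1,E_2]$ of equivariant Khovanov homology. The precise statement is Theorem~\ref{thm:intrinsic}. By Proposition~\ref{prop:compare}, it contains the two intrinsic invariants of \cite{RY25} and applies to the integral Lee deformation of \cite{MW25}. It also applies to Chen's unreduced Khovanov-type homologies \cite{Che21}, which were asked about in \cite[Remark~4.5]{RY25}.

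\begin{rem}
The Bar-Natan homology of null-homologous links in \cite{Che23} is not a specialization of our complex, and we make no claim about it.
\end{rem}

The proof needs no information on the mapping class group of $I\times\RP^3$. The generalized Smale conjecture, an input to \cite{RY25}, is not needed either; we use only that orientation-preserving diffeomorphisms of $\RP^3$ are isotopic to the identity. Instead we prove a rigidity statement, Proposition~\ref{prop:rigid}: if a self-concordance of $L$ carries along a neighborhood of each crossing of a diagram, then it induces the identity. This applies both to the sweep-around move and to $\phi(I\times L)$. Its proof begins with the filtration argument of \cite{MWW22,CY25,RY25}, which shows that the map preserves each vertex of the cube of resolutions. Those papers go on to compute with explicit movies. Here the movie is unknown, and we observe instead that the map at each vertex commutes with the dot operators, which forces it to be a scalar.

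Over $\Z$ there is a further difficulty. The complex of a null-homologous link splits into two summands (compare \cite{BS26}), because nonorientable saddles act by zero, and the scalars on the two summands might differ. Over $\Lambda$ these saddles act by nontorsion maps, so the scalars agree. To construct the complex over $\Lambda$, we equip surfaces with homology orientations, a device borrowed from gauge theory. This reformulates Manturov's sign convention \cite{Man07}. Cobordism categories for unoriented surfaces appear earlier in \cite{TT06,Tub14}, and anticommuting saddles in \cite{Put14}. We remove the overall sign using canonical generators, following an idea of Sano \cite{San21}.

\subsection*{Organization of the paper}
Section~\ref{sec:pre} constructs the complex, and Section~\ref{sec:bundle} proves its functoriality in the complement of a point. Section~\ref{sec:sw} proves the rigidity statement and functoriality in $I\times\RP^3$. Section~\ref{sec:intrinsic} proves Theorems~\ref{thm:main} and~\ref{thm:diffeo}.

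\section{Preliminaries}\label{sec:pre}

\subsection{Links in \texorpdfstring{$\RP^3$}{RP3}}\label{sec:links}
Fix a point $\infty\in\RP^3$. Its complement $Y$ is an open twisted $I$-bundle over $\RP^2$, and a generic link in $Y$ has a diagram on $\RP^2$. The orientation of $Y$ determines the $0$- and $1$-resolutions of each crossing, and its sign if the link is oriented. An \emph{edge} of a diagram is a component of the link minus the preimages of the crossings. A link has \emph{class} $0$ or $1$ according to its class in $H_1(\RP^3)=\Z/2$.

Links and link cobordisms are smooth and oriented. The categories $\Links_Y$ and $\Links_{\RP^3}$ both have the generic links in $Y$ as objects. Their morphisms are cobordisms in $I\times Y$ and in $I\times\RP^3$, respectively, up to isotopy rel boundary.

We use the movie theorem of Carter and Saito \cite{CS93}, in the form of \cite[Section~8]{BN05}. It is local and holds in $I$-bundles; see \cite[Section~11.6]{BN05} and \cite[Section~2.2]{RY25}. A generic cobordism in $I\times Y$ is a composition of planar isotopies and of Reidemeister and Morse moves performed in disks. Movies of isotopic cobordisms are related by the movie moves MM1--MM15, which also take place in disks, by exchanging moves in disjoint disks, and by deforming planar isotopies and commuting them past moves.

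\subsection{Homology orientations}
Let $C$ be a finite-dimensional real vector space with a differential $\partial$. We write orientations as ordered bases, and give the zero space the two orientations $\pm1$. Orientations of $C$ correspond to orientations of its homology by the rule
\begin{equation}\label{eq:or}
(b_1,\partial b_1,\dots,b_r,\partial b_r,z_1,\dots,z_s)\longleftrightarrow([z_1],\dots,[z_s]),
\end{equation}
where the $z_i$ are cycles. A \emph{homology orientation} of a finite CW pair is an orientation of its total real homology. By \eqref{eq:or}, it can be specified by a list of oriented cells.

For a triple $K''\subset K'\subset K$, homology orientations of $(K,K')$ and $(K',K'')$ give one of $(K,K'')$ by concatenating the lists. This operation is associative. It is independent of the cell structures: in bases adapted to the long exact sequence, it is given by \eqref{eq:or} for $H_*(K,K')\oplus H_*(K',K'')$, with the connecting homomorphism as differential.

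\subsection{A cobordism category}
Put $R=\Z[E_1,E_2]$ and $V=R[X]/(X^2-E_1X+E_2)$. This Frobenius algebra has multiplication $m$, counit $\epsilon(1)=0$, $\epsilon(X)=1$, and comultiplication determined by
\[
\Delta(1)=\textstyle\sum_i x_i\otimes x^i=X\otimes1+1\otimes X-E_1\,1\otimes 1 .
\]
The involution $X\mapsto\bar X=E_1-X$ satisfies $\epsilon(\bar y)=-\epsilon(y)$. Put $H=X-\bar X$, and define
\[
\Lambda=R\oplus V/(H),
\]
the extension of $R$ in which the second summand is an ideal of square zero. Write $P[y]$ for the class of $y\in V$ in that summand, and put $P=P[1]$ and $P_\bullet=P[X]$. Since $V/(H)\cong\Z[X]$, the ring $\Lambda$ is torsion-free. The degrees of $X,E_1,E_2,P,P_\bullet$ are $-2,-2,-4,1,-1$, so $R$ is the even part of $\Lambda$.

Let $B$ be a finite set, and let $t,t'$ be compact $1$-manifolds with boundary $B$. A \emph{decorated cobordism} from $t$ to $t'$ consists of
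\begin{itemize}
\item an abstract compact surface $S$, possibly nonorientable, with $\partial S=t\cup(I\times B)\cup t'$;
\item a homology orientation of $(S,t\cup(I\times B))$;
\item finitely many dots, each carrying a local orientation of $S$.
\end{itemize}
We consider these up to homeomorphism rel boundary. The \emph{degree} of $S$ is $\chi(S)-|B|/2$ minus twice the number of dots. Its parity $|S|$ is the parity of the number of cells in the list.

A closed connected decorated surface has a value $\langle S\rangle\in\Lambda$. If $S$ is orientable of genus $g$, orient it, and let $y$ be the product of a factor $X$ for each dot agreeing with this orientation and $\bar X$ for each other dot. Call the homology orientation
\[
(\mathrm{pt},[S],u_1,v_1,\dots,u_g,v_g)
\]
\emph{standard}, where $u_i\cdot v_i=-1$ and different pairs are orthogonal. With it, set $\langle S\rangle=\epsilon(yH^g)$. Reversing the orientation of $S$ multiplies both the standard homology orientation and this expression by $(-1)^{g+1}$. For $\RP^2$ with $k$ dots and the standard homology orientation $(\mathrm{pt})$, set $\langle S\rangle=P[X^k]$. All other nonorientable surfaces have value $0$.

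We extend the evaluation so that it changes sign with the homology orientation and is multiplicative under disjoint union. The order of two components affects the homology orientation only if both are odd, and then the product of their values is zero. So the evaluation is well defined.

Let $\Hom(t,t')$ be the left $\Lambda$-module generated by decorated cobordisms, modulo the following relations.
\begin{enumerate}[(U1)]
\item Reversing the homology orientation changes the sign.
\item Adjacent dots with the same local orientation multiply as $X$ does in $V$. Reversing the local orientation of a dot replaces $X$ by $\bar X$.
\item If $S_0$ is closed and its cells are listed first, then $S_0\sqcup S=\langle S_0\rangle S$.
\item Let $A\subset S$ be an oriented annulus with boundary $c_1\cup c_2$, built from an arc $a$ running from $c_1$ to $c_2$ and a $2$-cell $A$. Obtain $S'$ by replacing $A$ with oriented disks $D_1,D_2$, where $\partial D_i=c_i$, and replacing the cells $(a,A)$ in the list by $(D_1,D_2)$. Then $S=S'_1+S'_2-E_1S'$, where $S_i'$ has an extra dot on $D_i$, oriented as $D_i$ is.
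\end{enumerate}
Composition $fg$, and gluing $f\otimes g$ along boundary points, are defined by listing the cells of $f$ before those of $g$. Moving an odd scalar past an odd cobordism introduces a sign. We obtain graded categories, all denoted by $\U$, in which
\begin{equation}\label{eq:interchange}
(f\otimes g)(f'\otimes g')=(-1)^{|g||f'|}ff'\otimes gg'.
\end{equation}

\begin{lem}\label{lem:basis}
Choose an orientation and a filling disk for each circle of $t\cup_Bt'$, and a homology orientation of the union of the disks. Then $\Hom(t,t')$ is a free $\Lambda$-module, with basis given by placing at most one dot on each disk. In the degree of the undotted union of disks, it is the infinite cyclic group generated by that surface.
\end{lem}

\begin{proof}
We first check that the evaluation of closed surfaces respects the relations. Only (U4) needs an argument, and we may assume $S$ connected. Let $C_1$ be the cellular complex of $S\setminus\operatorname{int}A$ with one more generator $A$, whose boundary is $c_1+c_2$. It is a subcomplex for $S$, and also for $S'$ via $A=D_1+D_2$. The rule in (U4) matches $(a,\omega)$ with $(D_1,\omega)$, for any orientation $\omega$ of $C_1$.

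Suppose that $S'=S_1\sqcup S_2$ with $S_1$ orientable, and orient $S_1$ as $D_1$. On homology, write $\omega=(p_1,p_2,\rho)$, where $p_i$ is a point of $S_i$. By \eqref{eq:or}, the resulting homology orientations of $S$ and $S'$ are $-(p_1,\rho)$ and $-(p_1,[S_1],p_2,\rho)$. Hence standard orientations correspond when $S_2$ is orientable or is $\RP^2$. The relation then follows from $\sum_i\epsilon(yx_i)x^i=y$ and $P[yH]=0$. For any other $S_2$, both sides vanish. The rule is symmetric in the two disks, so the only other separating case is that both $S_i$ are nonorientable. Then both sides vanish again.

Suppose that $S'$ is connected and $S$ is orientable. Take $\omega=(c_1,\mathrm{pt},[S],\eta)$, where $\eta$ is a standard basis of $H_1(S')$. Since $\partial D_1=c_1$, this gives the standard orientation for $S'$. The arc $a$ closes up to a loop $\hat a$ with $\hat a\cdot c_1=-1$, so it gives the standard orientation for $S$ too. The relation now reads $2X-E_1=H$.

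Finally, suppose that $S'$ is connected and $S$ is nonorientable. Then $S\ne\RP^2$, so $\langle S\rangle=0$. If $S'$ is orientable, the disks $D_i$ are oriented oppositely, and the right side contains the factor $X+\bar X-E_1=0$. If $S'$ is nonorientable, the right side vanishes because $P[yH]=0$.

Now the proposed basis spans, by applying (U4) near each boundary circle and then (U2) and (U3). To prove independence, cap off the boundary circles with dotted or undotted disks and evaluate. Here we list the cells of $t\cup(I\times B)$ and of the caps last, in a fixed order. This gives $\Lambda$-linear functionals on $\Hom(t,t')$. Their matrix on the proposed basis is, up to sign, a tensor power of the invertible matrix $\left(\begin{smallmatrix}0&1\\1&E_1\end{smallmatrix}\right)$. The last assertion holds because dots, $E_1$ and $E_2$ lower the degree, while $P$ and $P_\bullet$ change its parity.
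\end{proof}

\subsection{Khovanov homology in \texorpdfstring{$\RP^3$}{RP3}}\label{sec:complex}
Let $T$ be a tangle diagram in a subsurface of $\RP^2$. At each crossing $x$, orient the core of the saddle $s_x$ from the $0$-resolution to the $1$-resolution. This makes $s_x$ a morphism of degree $-1$ in $\U$. Set
\[
\lrb T=\bigoplus_vT_v,\qquad d=\sum_xs_x,
\]
where $T_v$ is the resolution at a vertex $v$ of the cube. By \eqref{eq:interchange}, $d^2=0$, and the bracket of a union of tangles is the tensor product of their brackets, with differential $d\otimes1+1\otimes d$. Reversing the core at $x$ changes the complex by the isomorphism $(-1)^{v_x}$. With these corrections, a planar isotopy induces an isomorphism of brackets.

For a closed $1$-manifold $c$, let $F(c)=\Hom(\emptyset,c)$, a right $\Lambda$-module. For an oriented link diagram $D$ with $n_\pm$ crossings of each sign, we put $F(D_v)$ in homological degree $h=|v|-n_-$ and shift its degree by $|v|+n_+-2n_-$. The shifted degree is the quantum degree $q$. This defines a complex $F\lrb D$ of graded free $\Lambda$-modules.

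If $c$ has $k$ circles, ordering and orienting them identifies $F(c)$ with $V^{\otimes k}\otimes_R\Lambda$. Reversing a circle acts by $y\mapsto\bar y$ on its factor. Neck-cutting shows that a compatibly oriented merge or split acts by $\pm m$ or $\pm\Delta$. A nonorientable saddle, which turns one circle into one circle, acts by
\begin{equation}\label{eq:oneone}
y\longmapsto\pm\textstyle\sum_ix_i\otimes P[yx^i],\qquad\text{so that}\qquad 1\longmapsto\pm(X\otimes P-1\otimes P_\bullet).
\end{equation}
In particular, \emph{every edge map of the cube is nonzero}.

A point $p$ on an edge of $T$, together with a direction along that edge, defines a dot operator $X_p$ on $\lrb T$. It commutes with $d$. Reversing the direction replaces it by $E_1-X_p$.

\begin{lem}\label{lem:dot}
Sliding a directed dot along a strand through a crossing changes its operator by a homotopy supported at that crossing.
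\end{lem}

\begin{proof}
Let $p,p'$ be the two ends of the strand, both directed toward the crossing. Let $s$ be the saddle and $s^*$ the reverse saddle. By (U4), each of $s^*s$ and $ss^*$ equals $\pm(X_p+X_{p'}-E_1)$. The two signs agree, because $s(s^*s)=(ss^*)s$, and this morphism is nonzero and nontorsion by Lemma~\ref{lem:basis}. Thus $\pm s^*$ is a homotopy from $X_p$ to $E_1-X_{p'}$.
\end{proof}

\section{Functoriality in the \texorpdfstring{$I$}{I}-bundle}\label{sec:bundle}

Let $\Kb(\Lambda)$ be the homotopy category of bounded complexes of graded free $\Lambda$-modules, where chain maps may have any quantum degree.

\begin{thm}\label{thm:bundle}
There is a functor $C\colon\Links_Y\to\Kb(\Lambda)$ with $C(D)\cong F\lrb D$. The map $C(\Sigma)$ preserves the homological degree and has quantum degree $\chi(\Sigma)$.
\end{thm}

\subsection{Local maps}
We adapt the arguments of \cite{Kho06,BN05} to $\U$. A matrix of morphisms $f\colon\lrb T\to\lrb{T'}$ has \emph{bidegree} $(i,k)$ if it raises $|v|$ by $i$ and its entries have degree $k$. Put $\partial f=df-(-1)^kfd$, and let $\Hom^{i,k}(T,T')$ be the homology with respect to $\partial$. Composition and gluing are compatible with $\partial$.

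The substitution $f\mapsto f\circ(-1)^{kh}$ turns closed maps and homotopies in this sense into ordinary chain maps and homotopies. It respects composition up to sign, and exactly for maps that preserve $h$. We make this substitution tacitly when regarding maps as morphisms of $\Kb(\Lambda)$.

\begin{lem}\label{lem:R12}
Reidemeister I and II moves induce homotopy equivalences of brackets which preserve $h$ and $q$ for oriented diagrams. Attaching a crossing to two adjacent endpoints of $T$ and $T'$ induces an isomorphism on $\Hom^{i,k}(T,T')$.
\end{lem}

\begin{proof}
By (U3) and (U4), a circle is isomorphic to the sum of two shifted copies of the empty set. One summand is the image of the undotted birth, and the projection to the other is the undotted death. A birth followed by a merge is $\pm\idd$, as is a split followed by a death. So the usual Gaussian eliminations \cite{BN07} apply, whatever these signs are. For Reidemeister I, one summand of the circle cancels the other resolution. For Reidemeister II, the two summands of the circle cancel the first and last vertices of the square. The surviving terms have the usual degrees.

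Attaching a crossing and then its inverse sends $f$ to a conjugate of $\pm f$, by Reidemeister II and \eqref{eq:interchange}. The same holds in the other order. This proves the second assertion.
\end{proof}

Call a diagram in a disk \emph{simple} if it is obtained, by repeatedly attaching crossings in this way, from a crossingless diagram with no closed components. Lemmas~\ref{lem:basis} and~\ref{lem:R12} have the following consequences.
\begin{enumerate}[(S1)]
\item If $T$ is simple, then $\Hom^{0,0}(T,T)=\Z\cdot\idd$. Hence a homotopy equivalence $\lrb T\to\lrb{T'}$ of a given bidegree is unique up to sign and homotopy.
\item Consider a birth, death or saddle between crossingless diagrams with no closed components other than the one born or killed. After any crossings are attached, it generates the group $\Hom^{i,k}\cong\Z$ in its bidegree.
\end{enumerate}

We need two moves on simple diagrams with one \emph{marked} crossing.
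\begin{enumerate}[(M1)]
\item A strand passes over or under the marked crossing, by a Reidemeister III move.
\item The two-strand braid $\sigma\tau$ is replaced by $\tau\sigma$. Here $\tau$ is the marked crossing, $\sigma$ is an unmarked crossing, and each may have either sign.
\end{enumerate}
Let $T_0,T_1$ denote the two resolutions of the marked crossing of $T$.

\begin{lem}\label{lem:filtered}
If $T,T'$ are related by (M1) or (M2), there is a homotopy equivalence $\lrb T\to\lrb{T'}$ of bidegree $(0,0)$ with no component from $\lrb{T_1}$ to $\lrb{T_0'}$.
\end{lem}

\begin{proof}
For one value of $j$, the diagrams $T_j$ and $T'_j$ are planar isotopic. For the other, they are related by removing and then creating a Reidemeister II bigon in case (M1), or a kink of the same sign in case (M2). Thus there are equivalences $g_j\colon\lrb{T_j}\to\lrb{T'_j}$ of bidegree $(0,0)$.

Let $s,s'$ be the saddles at the marked crossings. They satisfy (S2), so $g_1s$ and $s'g_0$ both generate $\Hom^{0,-1}(T_0,T_1')\cong\Z$. After changing the sign of $g_1$ if necessary, $g_1s-s'g_0=\partial\kappa$ for some $\kappa$. Then $\left(\begin{smallmatrix}g_0&0\\ \kappa&g_1\end{smallmatrix}\right)$ is a homotopy equivalence between the mapping cones of $s$ and $s'$.
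\end{proof}

Every Reidemeister III move has the form (M1). We can therefore assign to each Reidemeister move the local equivalence preserving $h$ and $q$, tensored with the identity outside the disk. By (S1) it is unique up to sign and homotopy, and so involves no choice of orientation of the disk. To a Morse move we assign the corresponding cobordism, with either homology orientation.

\begin{lem}\label{lem:sign}
The two sides of each relation between movies in Section~\ref{sec:links} induce the same map up to sign and homotopy.
\end{lem}

\begin{proof}
In MM1--MM10, both sides are equivalences of the same bidegree between the brackets of simple diagrams \cite[Section~8]{BN05}, so (S1) applies. MM11 cancels a birth or death against a saddle, and both sides are $\pm\idd$. In MM12--MM15, each side consists of Reidemeister moves and one Morse move, and the Morse move has the form in (S2). Both sides therefore generate the same infinite cyclic group. Moves in disjoint disks commute up to sign by \eqref{eq:interchange}. The relations involving planar isotopies follow from the uniqueness of the local maps.
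\end{proof}

\subsection{Fixing the signs}
Specialize by the homomorphism $\Lambda\to\Z$ sending $E_1$ to $1$ and $E_2,P,P_\bullet$ to $0$. Then $X^2=X$ and $X\bar X=0$. Let $e$ be the product of dot operators, one on each edge of $D$, directed by the orientation of the link. It is an idempotent chain endomorphism of $F\lrb D\otimes_\Lambda\Z$. Let $\ell(D)$ be its image.

Every resolution other than the oriented one has a circle with two oppositely directed dots, and is killed by $e$. Hence $\ell(D)$ is an infinite cyclic group in homological degree $0$, generated by the oriented resolution with $X$ on every circle. For the map $f$ of a single step from $D$ to $D'$, put
\[
\ell(f)=efe\colon\ell(D)\to\ell(D').
\]

\begin{lem}\label{lem:line}
Each $\ell(f)$ is an isomorphism. If a movie with maps $f_1,\dots,f_r$ describes a surface with no closed components, then $\ell(f_r)\cdots\ell(f_1)=ef_r\cdots f_1e$.
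\end{lem}

\begin{proof}
By Lemma~\ref{lem:dot}, $e$ acts on homology as the product of one dot for each link component. For a Reidemeister move these dots can be placed outside the disk, where they commute with $f$. So $\ell(f)$ is an isomorphism. The case of a planar isotopy is clear. For Morse moves the claim follows from $X\cdot1=X$, $\epsilon(X)=1$, $m(X\otimes X)=X$ and $\Delta(X)=X\otimes X$.

A dot can be slid along a component of a frame, and moved past any step whose disk does not contain it. Thus the effect on homology of inserting a dot depends only on the component of the surface on which it lies. If there are no closed components, all dots in intermediate frames can be moved to the first or last frame. There they are absorbed by $e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bundle}]
Define $C(D)=F\lrb D\otimes_\Z\ell(D)$, and assign $f\otimes\ell(f)$ to a single step. This is unchanged when $f$ is replaced by $-f$. Consider the two sides of a relation between movies. By Lemma~\ref{lem:sign}, their maps on $F\lrb D$ differ up to homotopy by a sign $\varepsilon$. Neither side has a closed component, so by Lemma~\ref{lem:line} their maps on $\ell(D)$ also differ by $\varepsilon$. Their maps on $C(D)$ are therefore homotopic. The degrees are checked on single steps.
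\end{proof}

\section{The sweep-around move}\label{sec:sw}

\begin{thm}\label{thm:RP3}
The functor $C$ descends to a functor $\Links_{\RP^3}\to\Kb(\Lambda)$.
\end{thm}

\subsection{The move}\label{sec:move}
Let $L\subset Y$ be a link, and let $\alpha$ be an arc from a point of $L$ to $\infty$, otherwise disjoint from $L$. The \emph{sweep-around move} is the loop of links in $Y$ that pushes a finger of $L$ along $\alpha$, swings its tip once around $\infty$, and retracts it. Its trace is a self-concordance of $L$.

A generic isotopy of surfaces in $I\times\RP^3$ meets $I\times\{\infty\}$ transversely at finitely many moments. At each of them, a small arc of a level link changes the side on which it passes $\infty$. Up to isotopy in $I\times Y$, this inserts a sweep-around move at that level; see \cite{MWW22} and \cite[Section~3.1]{RY25}. So Theorem~\ref{thm:RP3} reduces to showing that these concordances induce the identity.

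We prove a more general statement. Let $L$ have generic diagram $D$. For each crossing $x$, let $J_x$ be the segment of the fiber joining its two preimages in $L$. Call a cobordism $\Sigma\subset I\times Y$ from $L$ to itself \emph{crossing-preserving} if there are an open neighborhood $N$ of $\bigcup_xJ_x$ and an injective map
\[
\Phi\colon I\times(L\cup N)\longrightarrow I\times Y
\]
with the following properties. It restricts to smooth embeddings of $I\times L$ and $I\times N$, it sends interior levels to the interior, it is the inclusion near the two ends, and $\Sigma=\Phi(I\times L)$. We do not require $\Phi$ to preserve levels.

\begin{prop}\label{prop:rigid}
If $\Sigma$ is crossing-preserving, then $C(\Sigma)=\idd$ in $\Kb(\Lambda)$.
\end{prop}

\subsection{Marked movies}

\begin{lem}\label{lem:movie}
A crossing-preserving concordance induces the same map as a concordance that has a movie $D=D^0,D^1,\dots,D^r=D$ with the following properties.
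\begin{enumerate}[(i)]
\item The crossings of $D$ are identified with a set of marked crossings in each $D^j$. The identification is the identity for $j=0,r$, and is respected by each step.
\item Each step is a planar isotopy, a Reidemeister or Morse move in a disk containing no marked crossing, or an isotopy over a disk that changes the diagram by (M1) or (M2).
\item Each edge of $D^0$ is joined to the same edge of $D^r$ by a path in the surface. This path avoids the marked crossings, and avoids the disk of each step during that step.
\end{enumerate}
\end{lem}

\begin{proof}
Inside $N$, push the two strands at each crossing toward each other along the fibers. This gives links $L_\delta$ for $0<\delta\le1$, all with diagram $D$ and with $L_1=L$. The limit $L_0$ is a singular link with one double point $z_x$ for each crossing. Put $\Sigma_\delta=\Phi(I\times L_\delta)$. For $\delta>0$ these surfaces are isotopic, with ends moving only along the fibers, so they induce the same map.

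The disjoint arcs $\Phi(I\times\{z_x\})$ are homotopic rel ends to arcs transverse to the levels. Homotopic compact $1$-manifolds in a $4$-manifold are isotopic. After composing $\Phi$ with an ambient isotopy rel boundary, we may thus assume that the arcs are transverse to the levels. Near each arc, the levels of $\Sigma_0$ then consist of two smooth branches that meet at a point with independent tangent vectors.

Perturb $\Phi$ ambiently so that the movie of $\Sigma_0$ is generic. Away from the images of the double points, only Reidemeister and Morse moves occur. At a double point there are two events of codimension one, the familiar moves for rigid vertices \cite{Kau89}. In the first, the projection of a third strand passes through the projection of the double point. In the second, the plane spanned by the two branches becomes vertical. The projected branches then have a quadratic tangency, as in the model
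\[
(u,0,0),\qquad(u,\,u^2-\theta u,\,u),
\]
where $\theta$ is time and the last coordinate is vertical. The double point at $u=0$ changes places with the ordinary crossing at $u=\theta$, whose handedness is the same for both signs of $\theta$. Any other degeneracy at a double point has codimension at least two. This includes a vertical branch, and a coincidence with another double point or another event.

For each edge of $D$, choose a point $p\in L$ on it that is not moved in passing to $L_0$. Perturb the path $\Phi(I\times\{p\})$ in $\Sigma_0$ to miss the finitely many points of the surface involved in an event. Then enclose the events in disks and time intervals small enough to be avoided by these paths.

Now take $\delta>0$ small. Outside these disks and time intervals, each double point of $\Sigma_0$ becomes a crossing of $\Sigma_\delta$, which we mark. The first kind of event becomes (M1). The second becomes an isotopy between two-strand braids with two crossings. The unmarked crossing keeps its handedness, and the total twisting is unchanged, so the marked crossing keeps its handedness too. This is (M2). Property (i) holds because $\Phi$ is the inclusion near both ends, and the chosen paths give (iii).
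\end{proof}

\subsection{Reduction to crossingless diagrams}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
Take a movie as in Lemma~\ref{lem:movie}. Let $D^j_v$ be obtained from $D^j$ by resolving the marked crossings according to a vertex $v$. Call a map \emph{filtered} if it sends $\lrb{D^{j-1}_v}$ into the sum of the $\lrb{D^j_w}$ with $w\ge v$ coordinatewise.

Planar isotopies and moves away from the marked crossings preserve $v$. A step of type (M1) or (M2) induces a local homotopy equivalence between simple diagrams. Its bidegree is $(0,0)$, since $n_+$ and $n_-$ do not change. By (S1), it is homotopic, up to sign, to the map of Lemma~\ref{lem:filtered}. So the composite of the maps of the movie is homotopic to a composite
\[
g=g^r\cdots g^1\colon\lrb D\to\lrb D
\]
of filtered maps, each induced by a planar isotopy or supported in the disk of its step.

All crossings of $D$ are marked, and $g$ preserves the homological degree. Since $w\ge v$ and $|w|=|v|$ imply $w=v$, we get $g=\bigoplus_vg_v$. Here $g_v=g_v^r\cdots g_v^1$ is the composite of the diagonal components
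\[
g^j_v\colon\lrb{D_v^{j-1}}\to\lrb{D_v^j}.
\]
It has degree $0$, because $\chi(\Sigma)=0$.

We claim that $g_v$ commutes with the dot operator $X_p$ of each edge of $D$. Insert the dot at the beginning of the composite and move it along the path in (iii), always directed by the orientation of the link in the current frame. The path can be deformed, still satisfying (iii), into segments that lie in a frame and segments that cross a single step. Crossing a step does not change the composite, since the dot is outside the disk of that step. Within a frame, the dot passes only through unmarked crossings. By Lemma~\ref{lem:dot}, this changes the composite by a homotopy on $\lrb{D^j_v}$. Hence $g_vX_p$ is homotopic to $X_pg_v$. Since $D_v$ has no crossings, the two maps are equal.

Let $\mathbf 1\in F(D_v)$ be the union of undotted disks. By Lemma~\ref{lem:basis}, it generates $F(D_v)$ under $\Lambda$ and the dot operators, and it spans the part of $F(D_v)$ in its own degree. Thus $g_v(\mathbf 1)=n_v\mathbf 1$ for an integer $n_v$, and $g_v$ is multiplication by $n_v$. If $v$ and $w$ are adjacent, then $n_v-n_w$ annihilates the edge map between them, because $g$ is a chain map. That edge map is nonzero by Section~\ref{sec:complex}, and $\Lambda$ is torsion-free, so $n_v=n_w$. Therefore $g=n\cdot\idd$ for a single integer $n$.

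The surface has no closed components. By Lemma~\ref{lem:line}, the movie acts on $\ell(D)$ by $ege=n$, and this is an isomorphism. So $n=\pm1$, and $C(\Sigma)=n^2\idd=\idd$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:RP3}]
Consider a sweep-around move along an arc $\alpha$. By general position, $L$ has a generic diagram and $\alpha$ misses the segments $J_x$. The move can be performed in a neighborhood of $\alpha$ that is disjoint from a neighborhood $N$ of these segments. Let $\Phi$ be its trace on $I\times L$ and the inclusion on $I\times N$. This shows that the concordance is crossing-preserving, so Proposition~\ref{prop:rigid} applies.
\end{proof}

\begin{rem}
The proofs of Theorem~\ref{thm:bundle} and Proposition~\ref{prop:rigid} do not use that the base is $\RP^2$. They hold in any oriented $I$-bundle over a surface.
\end{rem}

\section{Intrinsic invariant}\label{sec:intrinsic}

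Let $\Links_u$ be the following category. An object is a pair $(M,L)$, where $M$ is an unparametrized $\RP^3$ and $L\subset M$ is a link. A morphism from $(M_0,L_0)$ to $(M_1,L_1)$ is a pair $(W,\Sigma)$. Here $W$ is an oriented cobordism from $M_0$ to $M_1$ whose underlying manifold is diffeomorphic to $I\times\RP^3$, and $\Sigma\subset W$ is a cobordism from $L_0$ to $L_1$. Morphisms are taken up to diffeomorphism of pairs rel boundary. An orientation-preserving diffeomorphism of pairs $(M,L)$ gives a morphism through its mapping cylinder.

\begin{thm}\label{thm:intrinsic}
The functor $C$ extends to a functor $\Links_u\to\Kb(\Lambda)$. On class-$1$ links, $C\otimes_\Lambda R$ lifts to a functor to the homotopy category of complexes of graded free $V$-modules.
\end{thm}

\subsection{Proof of the theorem}

\begin{prop}\label{prop:diffeo}
If $\phi$ is a diffeomorphism of $I\times\RP^3$ rel boundary and $\Sigma$ is a morphism of $\Links_{\RP^3}$, then $C(\phi(\Sigma))=C(\Sigma)$.
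\end{prop}

\begin{proof}
Let $L$ be the source of $\Sigma$. After an isotopy, $\phi$ is the identity near the boundary. Rescaling the $I$-coordinate isotopes it to a diffeomorphism supported in a thin collar of $\{0\}\times\RP^3$, in which $\Sigma$ is a product. Hence $\phi(\Sigma)$ is isotopic to $\Sigma\circ\phi(I\times L)$.

The set $\phi(I\times(L\cup\bigcup_xJ_x))$ is a $2$-complex, so after a small isotopy of $\phi$ it misses the arc $I\times\{\infty\}$. The same is then true of $\phi(I\times N)$ for a thin neighborhood $N$ of the segments $J_x$. Thus $\phi(I\times L)$ is crossing-preserving, and induces the identity by Proposition~\ref{prop:rigid}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intrinsic}]
Let $(W,\Sigma)$ be a morphism between generic links in the standard $\RP^3$. Choose a diffeomorphism $W\to I\times\RP^3$ taking the incoming boundary to $\{0\}\times\RP^3$. After composing with a product diffeomorphism, it is the identity on that boundary component. Its restriction to the outgoing component then preserves orientation, and so is isotopic to the identity \cite{Bon83,HR85}. Correcting it in a collar, we obtain a diffeomorphism $\psi$ that is the identity on both ends. Define $C(W,\Sigma)=C(\psi(\Sigma))$. By Proposition~\ref{prop:diffeo}, this is independent of $\psi$. It respects composition, since the diffeomorphisms $\psi$ can be stacked.

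For a general $(M,L)$, consider the orientation-preserving diffeomorphisms $\beta\colon M\to\RP^3$ for which $\beta(L)$ is a generic link in $Y$. The mapping cylinders of the maps $\beta'\beta^{-1}$ make the complexes $C(\beta(L))$ into a transitive system of isomorphisms in $\Kb(\Lambda)$. Let $C(M,L)$ be its limit. The maps just defined are compatible with these systems, which proves the first assertion.

Now let $D$ be a class-$1$ diagram. Its mod $2$ homology class is dual to $w_1(\RP^2)$. So its complementary regions can be oriented, in exactly two ways, such that the orientation reverses across every edge. The boundary orientations of the regions direct the edges alternately in and out around each crossing. Such a \emph{source--sink orientation} orients all resolutions, compatibly with all saddles. Each resolution has exactly one essential circle. Let $X\in V$ act by a dot on that circle, directed by the source--sink orientation. This makes each chain group of $C(D)\otimes_\Lambda R$ a free $V$-module.

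Suppose that $D$ and $D'$ agree outside a disk, and give them source--sink orientations that agree there. These alternate along the boundary of the disk. By Lemma~\ref{lem:basis}, any morphism between resolutions in the disk is a combination of dotted unions of disks, and these can be oriented compatibly with the arcs. After gluing to the identity outside, each such surface maps to $\RP^2$, extending the inclusions of its ends. Its two essential boundary circles must therefore lie on the same component. A dot slides from one to the other, so the morphism is $V$-linear. Thus the differentials, and all the local maps and homotopies used to compare movies, are $V$-linear.

Of the two source--sink orientations, choose the one that agrees with the link orientation on the essential circle of the oriented resolution. It is characterized by $X$ acting on $\ell(D)$ as $1$ rather than $0$. Since each $\ell(f)$ is an isomorphism, this choice is preserved by every move. Finally, in Proposition~\ref{prop:rigid} the map of the movie is homotopic, through local homotopies, to a map that is equal to the identity. Hence all of the preceding results hold in the homotopy category of complexes of $V$-modules.
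\end{proof}

\subsection{Comparison with earlier theories}

\begin{prop}\label{prop:compare}
The following theories are obtained from Theorem~\ref{thm:intrinsic}.
\begin{enumerate}[(a)]
\item For class-$0$ links, setting $E_1=P=P_\bullet=0$ and $E_2=-st$ gives the deformed complex of \cite[Section~2]{MW25}. At $s=t=0$, this is the integral Khovanov complex of \cite{Gab13}.
\item For class-$0$ links, setting $2=E_1=P=0$ gives the complexes and maps of \cite[Theorem~4.2]{RY25}, viewed as free modules over $\FF_2[E_2,P_\bullet]/(P_\bullet^2)$.
\item For each dyad, Chen's unreduced complex \cite{Che21} is a direct summand of a specialization of $C$, and the cobordism maps preserve this summand.
\item For class-$1$ links and any $V$-module $\M$, the complex $(C\otimes_\Lambda R)\otimes_V\M$ is the complex of \cite[Example~2.1]{RY25} with $\M$ on the essential circle. The cobordism maps agree with theirs up to sign.
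\end{enumerate}
\end{prop}

\begin{proof}
(a) In \cite{MW25}, the edge maps are $\pm m$, $\pm\Delta$, and zero for nonorientable saddles. Their rules (O) and (C) apply $X\mapsto-X$ whenever a circle must be reoriented, and their rule (P) contributes an overall sign. So their edge maps agree with ours up to sign.

Let $K$ be the union of the faces of the cube that contain no nonorientable saddle. Each square of $K$ describes an orientable surface, whose map is nonzero and nontorsion. The ratios of the signs therefore form a $1$-cocycle on $K$. If this is a coboundary, changing signs at the vertices gives an isomorphism of complexes.

Color the regions of the class-$0$ diagram in checkerboard fashion. Each resolution has exactly one nonorientable region. The number of circles is congruent mod $2$ to the Euler characteristic of the black surface, plus $1$ if the nonorientable region is black. Hence a saddle is nonorientable exactly when it changes the color of that region. It follows that $K$ is the disjoint union of two full subcomplexes, one for each color. Adding a band to a nonorientable surface keeps it nonorientable. So each subcomplex, if nonempty, is star-shaped about the vertex at which all bands have its color. Thus $H^1(K;\Z/2)=0$.

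(b) In this quotient, signs and local orientations play no role, and (U2)--(U4) become the relations of \cite{RY25}. The complexes therefore agree, as do the Morse maps. The Reidemeister maps agree by (S1), whose proof applies over this ring.

(c) A dyad consists of graded $\FF_2$-vector spaces $V_0,V_1$ and maps $f\colon V_0\to V_1$ and $g\colon V_1\to V_0$ of degree $-1$, with $fg=gf=0$. Make $V_0\oplus V_1$ a $\Lambda$-module by letting $P_\bullet$ act as $f\oplus g$, and $E_1,E_2,P$ as zero. By \eqref{eq:oneone}, a nonorientable saddle then acts by $\idd\otimes(f\oplus g)$, as in Chen's definition.

Chen keeps a single space $V_{i(v)}$ at the vertex $v$. The index $i(v)\in\Z/2$ vanishes at the oriented resolution and changes exactly along nonorientable saddles. Let $|L|$ be the number of components of $L$. The parity of $q+|L|$ on the basis of $F(D_v)$ has the same two properties, so it equals $i(v)$. A cobordism has $\chi(\Sigma)\equiv|L_0|+|L_1|\pmod 2$, and therefore preserves this summand.

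(d) Work over $R$, and let $Z$ be the usual TQFT of $V$. With source--sink orientations, neck-cutting gives $F(S)=\pm Z(S)$ for every compatibly oriented surface $S$, with a sign independent of the dots. All squares of the cube have nonzero composites. Changing signs at the vertices thus identifies our complex with the usual one, uniquely up to an overall sign. Tensoring with $\M$ over $V$ replaces the factor of the essential circle by $\M$.

To compare the maps for a move in a disk, write resolutions as $t\cup u$, with $t$ inside and $u$ outside. For a cobordism $S\colon t\to t'$ over the disk, let $\omega(S,u)$ be the homology orientation for which $F(S\otimes1_u)=Z(S\otimes1_u)$ for all placements of dots. For an outer saddle $s\colon u\to u'$, write $F(1_t\otimes s)=\varepsilon(t,s)Z(1_t\otimes s)$. Fix $u_0$, and let $k(t)$ be the number of circles of $t\cup u_0$. Then $|S|\equiv k(t)+k(t')$, and \eqref{eq:interchange} gives
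\[
\omega(S,u')=(-1)^{k(t)+k(t')}\varepsilon(t,s)\varepsilon(t',s)\,\omega(S,u).
\]
Change the signs of the identifications $F(t\cup u)\cong Z(t\cup u)$ so that $\varepsilon(t,s)=(-1)^{k(t)}$ along a maximal tree of the outer cube. Then $\omega(S,u)$ is independent of $u$. The formula now shows that $(-1)^{k(t)}\varepsilon(t,s)$ is independent of $t$ for every $s$.

Thus $S\mapsto(S,\omega(S,u_0))$ is a functor from Bar-Natan's category of the disk to $\U$ over $R$. Under it, gluing to the outer diagram is the usual tensor product with Koszul signs, since $k(t)$ changes parity along each inner saddle. The functor takes Bar-Natan's Morse maps to ours up to sign, and does the same for his Reidemeister maps by (S1). These are the maps used in \cite{RY25}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:diffeo}]
For class-$0$ links, set $E_1=E_2=P=P_\bullet=0$ in Theorem~\ref{thm:intrinsic} and apply Proposition~\ref{prop:compare}(a). For class-$1$ links, apply Proposition~\ref{prop:compare}(d) to $\M=\Z^2$, with generators in degrees $0$ and $-2$ and with $X,E_1,E_2$ acting by zero. This gives the integral complex of \cite{APS04}. Taking homology proves both theorems.
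\end{proof}

\begin{thebibliography}{MWW22}

\bibitem[APS04]{APS04} M.~Asaeda, J.~Przytycki, and A.~Sikora, \emph{Categorification of the Kauffman bracket skein module of $I$-bundles over surfaces}, Algebr. Geom. Topol. \textbf{4} (2004), 1177--1210.

\bibitem[BN05]{BN05} D.~Bar-Natan, \emph{Khovanov's homology for tangles and cobordisms}, Geom. Topol. \textbf{9} (2005), 1443--1499.

\bibitem[BN07]{BN07} D.~Bar-Natan, \emph{Fast Khovanov homology computations}, J. Knot Theory Ramifications \textbf{16} (2007), 243--255.

\bibitem[Bla10]{Bla10} C.~Blanchet, \emph{An oriented model for Khovanov homology}, J. Knot Theory Ramifications \textbf{19} (2010), 291--312.

\bibitem[Bon83]{Bon83} F.~Bonahon, \emph{Diff\'eotopies des espaces lenticulaires}, Topology \textbf{22} (1983), 305--314.

\bibitem[BS26]{BS26} K.~Boyle and D.~Spyropoulos, \emph{Myopic Tutte polynomials and Khovanov homology in $\mathbb RP^3$}, arXiv:2609.40122.

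\bibitem[CS93]{CS93} J.~S.~Carter and M.~Saito, \emph{Reidemeister moves for surface isotopies and their interpretation as moves to movies}, J. Knot Theory Ramifications \textbf{2} (1993), 251--284.

\bibitem[Che21]{Che21} D.~Chen, \emph{Khovanov-type homologies of null homologous links in $\RP^3$}, arXiv:2104.04779.

\bibitem[Che23]{Che23} D.~Chen, \emph{Bar-Natan homology for null homologous links in $\RP^3$}, arXiv:2307.11461.

\bibitem[CY25]{CY25} D.~Chen and H.~Yang, \emph{The flip map and involutions on Khovanov homology}, arXiv:2506.00824.

\bibitem[CMW09]{CMW09} D.~Clark, S.~Morrison, and K.~Walker, \emph{Fixing the functoriality of Khovanov homology}, Geom. Topol. \textbf{13} (2009), 1499--1582.

\bibitem[Gab13]{Gab13} B.~Gabrov\v sek, \emph{The categorification of the Kauffman bracket skein module of $\RP^3$}, Bull. Aust. Math. Soc. \textbf{88} (2013), 407--422.

\bibitem[HR85]{HR85} C.~Hodgson and J.~H.~Rubinstein, \emph{Involutions and isotopies of lens spaces}, Knot theory and manifolds, Lecture Notes in Math. 1144, Springer, 1985, 60--96.

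\bibitem[Jac04]{Jac04} M.~Jacobsson, \emph{An invariant of link cobordisms from Khovanov homology}, Algebr. Geom. Topol. \textbf{4} (2004), 1211--1251.

\bibitem[Kau89]{Kau89} L.~H.~Kauffman, \emph{Invariants of graphs in three-space}, Trans. Amer. Math. Soc. \textbf{311} (1989), 697--710.

\bibitem[Kho00]{Kho00} M.~Khovanov, \emph{A categorification of the Jones polynomial}, Duke Math. J. \textbf{101} (2000), 359--426.

\bibitem[Kho06]{Kho06} M.~Khovanov, \emph{An invariant of tangle cobordisms}, Trans. Amer. Math. Soc. \textbf{358} (2006), 315--327.

\bibitem[MW25]{MW25} C.~Manolescu and M.~Willis, \emph{A Rasmussen invariant for links in $\RP^3$}, arXiv:2301.09764.

\bibitem[Man07]{Man07} V.~O.~Manturov, \emph{Khovanov homology for virtual knots with arbitrary coefficients}, arXiv:math/0601152.

\bibitem[MWW22]{MWW22} S.~Morrison, K.~Walker, and P.~Wedrich, \emph{Invariants of $4$-manifolds from Khovanov--Rozansky link homology}, Geom. Topol. \textbf{26} (2022), 3367--3420.

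\bibitem[Put14]{Put14} K.~Putyra, \emph{A $2$-category of chronological cobordisms and odd Khovanov homology}, Banach Center Publ. \textbf{103} (2014), 291--355.

\bibitem[RSW+25]{RSW25} Q.~Ren, I.~Sullivan, P.~Wedrich, M.~Willis, and M.~Zhang, \emph{Khovanov skein lasagna modules with $1$-dimensional inputs}, arXiv:2510.05273.

\bibitem[RY25]{RY25} Q.~Ren and H.~Yang, \emph{Intrinsic Khovanov homology in $\RP^3$}, arXiv preprint, October 2025.

\bibitem[San21]{San21} T.~Sano, \emph{Fixing the functoriality of Khovanov homology: a simple approach}, arXiv:2008.02131.

\bibitem[Tub14]{Tub14} D.~Tubbenhauer, \emph{Virtual Khovanov homology using cobordisms}, J. Knot Theory Ramifications \textbf{23} (2014), 1450046.

\bibitem[TT06]{TT06} V.~Turaev and P.~Turner, \emph{Unoriented topological quantum field theory and link homology}, Algebr. Geom. Topol. \textbf{6} (2006), 1069--1093.

\end{thebibliography}

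\end{document}
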